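# Half the wideband slope by retuning the carrier

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shen and Høst-Madsen proved that a K-user line-of-sight interference channel with rationally independent delays achieves half of the interference-free wideband slope. We give a short, self-contained proof with a different scheme. All users send real signals on a common carrier, which is retuned until every interferer arrives almost in quadrature. The slope is then attained as an ordinary limit, not only along special bandwidths. A separate section gives a short proof of the converse for large i.i.d. networks and sharpens its equal-power case to 1/2.

## 1. Setting and results

### The model

We use the model of [1]. With $\iota=\sqrt{-1}$, receiver $j\in\{1,\dots,K\}$ observes

$$y_j(t)=\sum_{i=1}^K C_{ji}\,x_i(t-\tau_{ji})+z_j(t),\qquad C_{ji}=\sqrt{g_{ji}}\;e^{\iota\theta_{ji}}.$$

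The noise $z_j$ is complex white Gaussian noise of spectral density $1$. The input $x_i$ has spectrum in $[-B/2,B/2]$ and power at most $Bs_i$. Write $g_j=g_{jj}>0$ and $s=\sum_j s_j$.

As in [1], each receiver's clock is set so that $\tau_{jj}=0$. Thus $\tau_{ji}$ is the delay relative to the direct path. We also set each receiver's phase so that $\theta_{jj}=0$.

As usual, signals on a band of width $W$ are identified with their coefficients ("samples") in the orthonormal basis $\sqrt W\operatorname{sinc}(Wt-k)$, $k\in\mathbb Z$. A codeword occupies $n$ consecutive samples. A delay preserves energy and maps real signals to real signals, so it acts on samples by a real orthogonal matrix.

Let $R_j$ be the rate of user $j$ in nats/s/Hz. Put $R=\sum_jR_j$, and let $E=s/R$ be the energy per nat. The **wideband slope** [2] is

$$\mathcal S_0=\lim_{s\to0}\frac{R}{\ln(E/E_0)},$$

where $E_0$ is the minimum energy per nat. This is the usual definition in bits per 3 dB, with the conversion factors cancelled.

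Two constraints are considered. Without interference $R_j=\ln(1+g_js_j)$, which gives the following values.

| Constraint | $E_0$ | Interference-free slope $\mathcal S_{\rm free}$ |
|---|---|---|
| equal power: $s_1=\dots=s_K$ | $K/\sum g_j$ | $2(\sum g_j)^2/\sum g_j^2$ |
| equal rate: $R_1=\dots=R_K$ | $\frac1K\sum 1/g_j$ | $2K$ |

With interference we still have $R_j\le g_js_j$, and hence $E\ge E_0$.

### The main theorem

**Theorem 1.** *Suppose the delays $\tau_{ji}$, $i\ne j$, are linearly independent over $\mathbb Q$. Let $B\to\infty$ and $s\to0$ in any manner, for example with the total power $Bs$ fixed. Under either constraint there are achievable rates with $E\to E_0$ and*

$$\frac{R}{\ln(E/E_0)}\longrightarrow\frac12\,\mathcal S_{\rm free}.$$

### Previous work

Theorem 1 is due to Shen and Høst-Madsen [1, Theorem 15], with fixed total power and a limit superior in place of the limit. I know of no other proof.

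Their scheme follows the delay example of Cadambe and Jafar [3]. It transmits in even time slots and chooses $B$ so that every cross delay $B\tau_{ji}$ is close to an odd integer. The proof has three main ingredients:

- Kronecker's approximation theorem, quoted together with a refinement giving arbitrarily large solutions;
- an appendix on uniform convergence of sinc series, which controls the leakage between slots;
- passage to a subsequence of bandwidths, for which the definition of slope is relaxed.

### What is new

We align interference in phase instead of in time. A fractional delay leaks energy between even and odd slots, but it leaves a real baseband signal real. The residual interference is therefore given exactly by one cosine, and no sinc series has to be estimated.

The tuning parameter is a carrier offset rather than the bandwidth, so every large bandwidth works. The one arithmetic fact needed is proved below in five lines. Beyond sampling, the proof quotes only Shannon's random coding theorem for the Gaussian channel.

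Several ingredients are known:

- Verdú [2] showed that real signalling has half the slope of complex signalling.
- Real signalling against purely imaginary cross gains is the phase-alignment example of [3]; see also [4]. It is used in [5] to obtain partial slope gains on channels without delay.
- Line-of-sight alignment by tuning one parameter appears in [6] (subcarrier spacing) and [7] (antenna spacing).
- Lemma 2 is a form of Kronecker's theorem. Its proof is a variant of the mean-value arguments of Bohr and Bohr–Jessen [8, 9].

## 2. Proof of Theorem 1

**Lemma 2.** *Let $\tau_1,\dots,\tau_m$ be linearly independent over $\mathbb Q$, and let $\theta_1,\dots,\theta_m$ be real. Then the function*

$$h(f)=\prod_{l=1}^m\sin^2(\theta_l-2\pi f\tau_l)$$

*satisfies $\sup_{f\ge0}h(f)=1$.*

*Proof.* By the binomial theorem, $\sin^{2N}x=\sum_{|k|\le N}a_ke^{2\iota kx}$ with $a_0=4^{-N}\binom{2N}{N}\ge 1/(2N+1)$. So $h(f)^N$ is a finite linear combination of the exponentials $\exp(-4\pi\iota f\sum_l k_l\tau_l)$. By independence, only the term $k_1=\dots=k_m=0$ is constant. The average of $h^N$ over $[0,T]$ therefore tends to $a_0^m$ as $T\to\infty$. Hence $1\ge\sup h\ge(2N+1)^{-m/N}$. Let $N\to\infty$. ∎

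**Step 1: retune the carrier.** Form $h$ from the phases and delays of the $K(K-1)$ cross links. Let $f$ maximize $h$ on $[0,\sqrt B]$, and put

$$\varepsilon=1-h(f),\qquad W=B-2\sqrt B,\qquad \beta=W/B.$$

As $B\to\infty$ we have $\beta\to1$, and $\varepsilon\to0$ by Lemma 2. Each factor of $h(f)$ is at least $h(f)$, so

$$\cos^2(\theta_{ji}-2\pi f\tau_{ji})\le\varepsilon\qquad(i\neq j).\tag{1}$$

**Step 2: send real signals.** Transmitter $i$ sends $x_i(t)=e^{2\pi\iota ft}v_i(t)$, where $v_i$ is real with spectrum in $[-W/2,W/2]$. This meets the band limit because $f+W/2\le B/2$. Receiver $j$ forms

$$\operatorname{Re}\!\big(e^{-2\pi\iota ft}y_j(t)\big)=\sqrt{g_j}\,v_j(t)+\sum_{i\ne j}\sqrt{g_{ji}}\,\cos(\theta_{ji}-2\pi f\tau_{ji})\,v_i(t-\tau_{ji})+\text{noise}.$$

This is a real channel with $W$ samples per second. The noise has variance $1/2$ per sample, and user $i$ may spend energy $s_i/\beta$ per sample.

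Draw independent i.i.d. real Gaussian codebooks with variances just below $s_i/\beta$. At receiver $j$, interference plus noise is Gaussian and independent of user $j$'s codebook and message. By (1) and the orthogonality of delays, its covariance matrix is at most

$$\Big(\frac12+\frac{\varepsilon}{\beta}\sum_{i\ne j}g_{ji}s_i\Big)I.$$

The receiver can add independent noise to make this an equality. Shannon's random coding argument, with a union bound over the $K$ users, then shows that the rates

$$R_j=\frac\beta2\ln\left(1+\frac{2g_js_j}{\beta+2\varepsilon\sum_{i\ne j}g_{ji}s_i}\right)\tag{2}$$

are simultaneously achievable.

**Step 3: compute the slope.** Put $u_j=g_js_j$. Since $\beta\to1$ and $\varepsilon\to0$, expanding (2) gives

$$R_j=u_j-u_j^2/\beta+O(\varepsilon s^2+s^3)=u_j-u_j^2+o(s^2).$$

Under equal power, $u_j=g_js/K$. Under equal rate, split the power so that all $u_j$ are equal, and give every user the smallest of the rates (2). This changes each rate by only $o(s^2)$.

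In both cases each $u_j$ is a fixed positive multiple of $s$, and the table gives $E/E_0=\sum u_j/R$. Therefore

$$R\sim\sum u_j,\qquad \ln\frac E{E_0}\sim\frac{\sum u_j^2}{\sum u_j}\to0,\qquad \frac{R}{\ln(E/E_0)}\sim\frac{(\sum u_j)^2}{\sum u_j^2}.$$

The last ratio is $(\sum g_j)^2/\sum g_j^2$ under equal power and $K$ under equal rate. In each case it equals $\frac12\mathcal S_{\rm free}$. This proves Theorem 1. ∎

**Remark (unknown cross phases).** The choice of $f$ uses the phases $\theta_{ji}$, whereas the scheme of [1] does not. That feature can be recovered if desired.

Choose $f$ as in Step 1 with every $\theta_{ji}$ replaced by $0$. Cut the band into sub-bands of width $4f$, discarding the remainder, and use the even complex samples of each. Since $\operatorname{sinc}2x=\cos(\pi x)\operatorname{sinc}x$, a delay $\tau$ couples even samples, up to a constant phase, through the matrix

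$$\operatorname{sinc}(2k-2l-4f\tau)=\cos(2\pi f\tau)\cdot(-1)^{k-l}\operatorname{sinc}(k-l-2f\tau).$$

This is $\cos(2\pi f\tau)$ times an orthogonal matrix. So (2) holds again, where now $\beta\ge1-4/\sqrt B$ is the fraction of the band used.

## 3. A short converse for large random networks

This section is not needed for Theorem 1.

Suppose all $K^2$ gains $g_{ji}$ are independent copies of a random variable $G>0$. Theorems 23 and 25 of [1] give asymptotic upper bounds on $\mathcal S_0/\mathcal S_{\rm free}$ as $K\to\infty$. Under equal rate the bound is $1/2$. Under equal power, for continuous $G$, it is

$$\big(1+(\mathbb EG)^2/\mathbb EG^2\big)^{-1},$$

which is $2/3$ for Rayleigh fading. The proofs use the entropy power inequality and, for equal power, Hall's theorem. The equal-power bound is also stated there under an abstract pairing hypothesis; we treat only i.i.d. gains.

We obtain $1/2$ under both constraints, using neither tool.

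**Theorem 3.** *Assume $\mathbb EG^2<\infty$ in the equal-power case, and $\mathbb EG^{-1}<\infty$ in the equal-rate case. Fix $\delta>0$. With probability tending to $1$ as $K\to\infty$, the following holds for all phases and delays: every family of achievable rates with $s\to0$ satisfies*

$$\limsup\frac{R}{\ln(E/E_0)}\le\Big(\frac12+\delta\Big)\mathcal S_{\rm free}.$$

The proof combines a genie argument in the style of Kramer [10] with a matching of "bottleneck links", an idea used for sum capacity in [11, 12]. The improvement over [1] comes from pairing users with nearly equal direct gains.

Put $d_k=g_ks_k-R_k\ge0$ and $\varphi(x)=x-\ln(1+x)$. The function $\varphi$ increases on $[0,\infty)$, and $\varphi(x)\sim x^2/2$ as $x\to0$.

**Lemma 4.** *If $i\neq j$ and $g_{ji}\le g_i$, then all achievable rates satisfy $d_i+d_j\ge\varphi(g_js_j+g_{ji}s_i)$.*

*Proof.* Sample at rate $B$, so that codewords $x_k\in\mathbb C^n$ satisfy $\mathbb E\|x_k\|^2\le ns_k$. Reveal to receiver $j$ all messages other than those of $i$ and $j$. It is left with

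$$y=\sqrt{g_j}\,x_j+C_{ji}Dx_i+z,$$

where $D_{kl}=\operatorname{sinc}(k-l-B\tau_{ji})$ is the delay matrix. Also give it $y'=\sqrt{g_i-g_{ji}}\,x_i+z'$, where $z'$ is fresh unit noise.

It can decode $x_j$, subtract it, and undo the delay and phase. Combining the result with $y'$ gives $\sqrt{g_i}\,x_i$ in unit noise, from which it decodes $x_i$ at least as well as receiver $i$ can. Since $x_i$ and $x_j$ are independent, Fano's inequality and the Gaussian entropy bound give

$$n(R_i+R_j)\le n\ln(1+g_js_j+g_{ji}s_i)+n(g_i-g_{ji})s_i+J_n+o(n).\tag{3}$$

The first term accounts for samples $1,\dots,n$ of $y$, and the second for $y'$. The term $J_n$ is the information in the remaining samples of $y$.

To bound $J_n$, let $\sigma_k$ be the singular values of the block of $D$ that maps $\{1,\dots,n\}$ to its complement. By dominated convergence,

$$\sum_k\sigma_k^2=\sum_{l\in\mathbb Z}\min(|l|,n)\operatorname{sinc}^2(l-B\tau_{ji})=o(n).$$

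Let $b_k$ be the mean energy of $x_i$ in the $k$-th singular direction, so that $\sum b_k\le ns_i$. Using $\ln(1+x)\le\sqrt x$ and Cauchy–Schwarz,

$$J_n\le\sum_k\ln(1+g_{ji}\sigma_k^2b_k)\le\sum_k\sigma_k\sqrt{g_{ji}b_k}=o(n).$$

Divide (3) by $n$, let $n\to\infty$, and rearrange. ∎

Fix $q\in(0,1)$. Call a pair $(i,j)$ of distinct users **tight** if both $g_j$ and $g_{ji}$ lie in $[qg_i,g_i]$. Give user $k$ the weight $w_k=w(g_k)$, where $w(x)=x^2$ under equal power and $w(x)=1/x$ under equal rate.

**Lemma 5.** *With probability tending to $1$, some family of disjoint tight pairs carries at least a fraction $q$ of the total weight.*

*Proof.* Let $p(x)=\Pr(qx\le G\le x)$. We claim that $p(G)>0$ almost surely. Fix an interval $L=(q^{k+1},q^k]$, $k\in\mathbb Z$. If $x\in L$ and $p(x)=0$, then $L\cap(0,x]$ is null for the law of $G$. Countably many such sets cover all zeros of $p$ in $L$, which proves the claim.

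By monotone convergence, we can therefore choose $\eta\in(0,1)$ such that the set $A=\{x\in[\eta,1/\eta]:p(x)\ge\eta\}$ satisfies

$$\mathbb E\big[w(G)\mathbf 1_{G\in A}\big]>q\,\mathbb E\,w(G).\tag{4}$$

Group the users whose direct gain lies in $A$ into classes, according to which interval $(q^{k+1},q^k]$ contains that gain. The number of classes is bounded independently of $K$.

Condition on the direct gains. Two users in one class, ordered so that $g_i\ge g_j$, form a tight pair with probability $p(g_i)\ge\eta$. These events are independent over pairs. With $\ell=\lceil\sqrt K\,\rceil$, the probability that some class contains $\ell$ users with no tight pair among them is at most

$$K^\ell(1-\eta)^{\binom\ell2}\to0.$$

Outside this event, any maximal family of disjoint tight pairs misses fewer than $\ell$ users in each class. Those users have total weight $O(\sqrt K)$, since $w$ is bounded on $A$. The lemma follows from (4) and the law of large numbers. ∎

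*Proof of Theorem 3.* Fix a channel that has a family of pairs as in Lemma 5, and let $s\to0$.

*Equal power.* Write $s_k=\gamma$ for all $k$. For a tight pair, $g_j+g_{ji}\ge2qg_i$ and $2g_i^2\ge w_i+w_j$. Lemma 4 gives

$$d_i+d_j\ge\varphi(2qg_i\gamma)\ge(q^2-o(1))(w_i+w_j)\gamma^2.$$

Sum over the pairs and use $R\le\gamma\sum g_k$ to obtain

$$\frac E{E_0}=1+\frac{\sum d_k}{R}\ge1+(q^3-o(1))\,\gamma\,\frac{\sum g_k^2}{\sum g_k}.$$

Hence $\limsup R/\ln(E/E_0)\le q^{-3}(\sum g_k)^2/\sum g_k^2=\frac12q^{-3}\mathcal S_{\rm free}$.

*Equal rate.* Write $R_k=r$ for all $k$, so that $g_ks_k\ge r$ and $r\to0$. For a tight pair, $g_js_j+g_{ji}s_i\ge2qr$ and $\min(w_i,w_j)\ge q(w_i+w_j)/2$. Lemma 4 gives

$$w_id_i+w_jd_j\ge(q^3-o(1))(w_i+w_j)r^2.$$

Sum over the pairs and use $s=\sum w_k(r+d_k)$ to obtain

$$\frac E{E_0}=1+\frac{\sum w_kd_k}{r\sum w_k}\ge1+(q^4-o(1))\,r.$$

Since $R=Kr$, we get $\limsup R/\ln(E/E_0)\le q^{-4}K=\frac12q^{-4}\mathcal S_{\rm free}$.

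Choosing $q$ with $q^{-4}\le1+2\delta$ completes the proof. ∎
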